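# TESTING FOR MONOTONE HAZARD RATE WITH GUARANTEED LEVEL AND SHARP LOCAL POWER

Claude

*Autonomous unpublished manuscript*

A test of the hypothesis of nondecreasing hazard rate is constructed. It has level $\alpha$ at every sample size and for every continuous null distribution, and needs no bandwidth. For a bump on a shoulder of the hazard rate, Hall and Van Keilegom showed that the limiting power of their bootstrap test tends to one with the standardized amplitude $s$. In that problem the best limiting power of a valid test is shown to be $\Phi\{s-\Lambda s^{3/4}-z_\alpha+O(s^{1/2})\}$, with an explicit constant $\Lambda$, and the new test attains it. The corresponding result is obtained for shoulders of every order. For an arbitrary monotone baseline, possibly discontinuous, and a small bump of any given shape and unknown position, the sample size needed for detection is determined up to a factor $1+o(1)$. The same test attains it without knowing the baseline, the width or the shape.

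## 1. Introduction

A nondecreasing hazard rate is the usual mathematical expression of ageing. Departures from it are often local. A weak batch of components, for instance, may fail over a short period and leave a small bump on a curve that otherwise rises. The statistician does not know where to look for the bump, and the cost of the search ought to depend on how much of the curve is really in doubt.

Hall and Van Keilegom [11] designed a bootstrap test with this aim. Their main result on power, Theorem 3.6 of [11], concerns a hazard rate with a single cubic shoulder, perturbed on an interval of width $n^{-1/7}$. Normalize the amplitude $s$ of the perturbation so that the likelihood-ratio test has limiting power $\Phi(s-z_\alpha)$, where $z_\alpha=\Phi^{-1}(1-\alpha)$. Their theorem says that the limiting power of the bootstrap test tends to 1 as $s\to\infty$. It gives no rate, and the level is not guaranteed. At nominal level 0.10 and $n=50$, simulated rejection probabilities reach 0.437 for an exponential distribution [11] and 0.256 at a shoulder [8]. The bootstrap test of Groeneboom and Jongbloed [8, 9] is justified asymptotically when the derivative of the hazard rate stays away from zero, which excludes shoulders.

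Other tests are calibrated at a constant hazard rate [5, 6, 7]. The sharpest theory is that of Dümbgen and Walther [5], which builds on work of Dümbgen and Spokoiny [4]. Their procedure has guaranteed level for densities and for hazard rates. In our units, their power theorem, stated for densities, guarantees detection of a trend on an interval of length $\delta$ once $s$ exceeds $\{2\log(1/\delta)\}^{1/2}$ to first order. This is optimal over a flat baseline. At a shoulder it requires $s$ to be of order $(\log n)^{1/2}$, and so it does not reach the alternatives of [11].

We give one test with guaranteed level that improves on both results. First, in the problem of [11] we find the best power available to valid tests, to second order in $s$, and show that our test attains it. The test is as efficient as the likelihood-ratio test to first order. Its second-order loss, $\Lambda s^{3/4}$, is incurred by every valid test.

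Second, we replace the worst-case threshold by the sharp threshold belonging to each individual baseline and each shape of bump. At a cubic shoulder, for example, and for a decreasing bump of width $\delta$ with $n^{-1/3}\le\delta\ll n^{-1/7}$, the threshold is
$$s=\{\tfrac72\log(n^{-1/7}/\delta)\}^{1/2}.$$

Several of our tools are well known. Using one part of a sample to choose a test and the rest to perform it goes back at least to Cox [3]; see also Guo and Shah [10]. Statistics with null expectation at most 1, and their averages over splits, are studied in [14, 16]. Wang and Ramdas [15] construct such statistics for monotone and unimodal distributions. Discounting inequalities that are clearly satisfied is familiar in multiple testing and econometrics [2, 17]. Sharp constants that depend on a given simple null are obtained for count data in [13]. Our lower bound for unknown position uses the truncated second-moment method [12]. What is added here is a rule for weighting intervals by the rarity of their observed shape, and the optimality theory to which it leads.

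## 2. Methodology

### 2.1. Test statistic

Let $\mathcal X=\{X_1,\dots,X_n\}$ be a random sample from a continuous distribution function $F$. Put $\bar F=1-F$ and $H=H_F=-\log\bar F$, and write $\lambda_F=H'$ when the hazard rate exists. After an affine change of variable the interval of interest is $\mathcal I=[0,1]$, and the null hypothesis is
$$H_0:\ H\text{ is convex on }\mathcal I.$$
For $J=(x,y]$ put $J^+=y$, $|J|=y-x$ and $H(J)=H(y)-H(x)$.

A *cell of depth* $j$, where $2^j\le n$, is an interval $(i2^{-j},(i+1)2^{-j}]\subset\mathcal I$. A *window* $W$ is a run $I_1,\dots,I_m$ of $m\ge2$ consecutive cells of one depth. We also write $W$ for their union.

Given $\gamma\in(0,1)$, assign each index independently to a set $A$ with probability $\gamma$, and otherwise to a set $B$. Define
$$R_A(x)=\#\{i\in A:X_i\ge x\},\qquad \widehat H_A(J)=\sum_{i\in A,\,X_i\in J}\frac1{R_A(X_i)}.$$
Let $\Delta_A(W)\in\mathbb R^m$ have components $\widehat H_A(I_l)-\widehat H_A(W)/m$. Define $R_B$, $\widehat H_B$ and $\Delta_B$ likewise, and put
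$$\hat\omega(W)=\Big\{\frac{mR_A(W^+)}{\gamma\widehat H_A(W)}\Big\}^{1/2},\qquad Y_A=\hat\omega\Delta_A,\qquad Y_B=\hat\omega\Delta_B,$$
with $\hat\omega=0$ if $\widehat H_A(W)=0$. The vectors $Y_A(W)$ and $Y_B(W)$ estimate the shape of the hazard rate on $W$, in units of the full-sample standard error.

The subsample $B$ measures the evidence against monotonicity on $W$. Let $\mathcal M_m$ be the cone of nondecreasing vectors in $\mathbb R^m$, and let $\Pi$ be Euclidean projection onto it. For $q\in\mathbb Z^m$, the residual $r=q-\Pi q$ satisfies
$$\sum_lr_l=0,\qquad\langle r,q\rangle=\|r\|^2,\qquad\langle r,z\rangle\le0\quad(z\in\mathcal M_m).\tag{2.1}$$
Let $\kappa$ be the step function equal to $(1-\gamma)\hat\omega(W)r_l$ on $I_l$, and put
$$V(W,q)=1\{R_B(W^+)>\|\kappa\|_\infty\}\prod_{i\in B,\,X_i\in W}\Big\{1+\frac{\kappa(X_i)}{R_B(X_i)}\Big\}.$$
The numbers $w(q)=\prod_{l\le m}\{6(1+|q_l|)^2\}^{-1}$ have sum less than 1 over all $m\ge2$ and $q\in\mathbb Z^m$. Our local statistic is
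$$V(W)=w(q)V(W,q)\quad\text{at }q=\lfloor Y_B(W)\rfloor,$$
where integer parts are taken componentwise.

### 2.2. Calibration

The subsample $A$ decides how much weight each window receives. Call $v=\lfloor Y_A(W)\rfloor$ the *type* of $W$. If $W$ has depth $j$, let $M(W)$ be the number of windows of depth $j$ and type $v$. Let $K(W)$ be the number of depths $j'\le j$ at which type $v$ occurs. Put
$$\pi(W)=\frac{w(v)}{M(W)K(W)\{K(W)+1\}},\qquad V_\gamma=\sum_W\pi(W)V(W).\tag{2.2}$$
Summing first within a depth, then over depths and then over types gives $\sum_W\pi(W)\le1$.

Let $\Gamma=\{2^{-i},1-2^{-i}:i\ge2\}$ and $p_\gamma=\min(\gamma,1-\gamma)$, so that $\sum_\Gamma p_\gamma=1$. Averaging over the splits, define
$$T=\sum_{\gamma\in\Gamma}p_\gamma E(V_\gamma\mid\mathcal X).$$
The test rejects $H_0$ if $T\ge1/\alpha$. Each $V_\gamma$ requires one isotonic regression for each of $O(n^2)$ windows. The level is preserved if terms are omitted, or if the conditional expectations are replaced by Monte Carlo averages.

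The idea behind (2.2) is that a window competes only with windows that resemble it. Over a flat baseline, noise imitates a moderate bump in many places and $M(W)$ is large. Near an isolated shoulder there are few places where it can do so, and the search costs little.

## 3. Theoretical properties

### 3.1. Summary of properties

Section 3.2 establishes the level. Section 3.3 gives the power envelope at a shoulder and shows that the test attains it. Section 3.4 gives the sharp detection boundary for a general baseline, and Section 3.5 evaluates it in examples. Section 3.6 treats bumps whose surroundings need not be monotone, including fixed alternatives.

The results on power are asymptotic, and the sharp ones concern bumps whose height is small relative to the hazard rate. We have not optimized the numerical weights, and make no claim about power in small samples.

### 3.2. Level

**Theorem 3.1.** *For every $n$ and every continuous $F$ satisfying $H_0$, $E(T)\le1$. Hence $P(T\ge1/\alpha)\le\alpha$ for all $\alpha\in(0,1)$.*

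### 3.3. Optimal power at a shoulder

Let $G$ be a fixed continuous distribution function with $G(1)<1$ and density $g$ on $\mathcal I$. Assume that, for an interior point $x_0$ of $\mathcal I$ and constants $k>1$ and $c_0>0$,
$$\begin{gathered}\lambda_G\text{ is positive and continuously differentiable on }\mathcal I,\quad\lambda_G'(x)>0\text{ for }x\ne x_0,\\ \lambda_G'(x)\sim c_0k|x-x_0|^{k-1}\quad\text{as }x\to x_0.\end{gathered}\tag{3.1}$$
Let $\Psi$ be supported on $[-1,1]$ and have a Lipschitz derivative, with $\int(\Psi')^2=1$ and $\Psi_0=-\min\Psi>0$. Put $\varepsilon=n^{-1/(2k+1)}$ and
$$F_n(x)=G(x)+s\,g(x_0)^{1/2}\varepsilon^{k+1}\Psi\{(x-x_0)/\varepsilon\}.\tag{3.2}$$
For fixed $s$, the likelihood-ratio test of $G$ against $F_n$ has limiting power $\Phi(s-z_\alpha)$. The alternatives in Theorem 3.6 of [11] are of this form, with $k=3$ and with $s$ proportional to the amplitude used there.

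Define $b=c_0\{\bar G(x_0)/\lambda_G(x_0)\}^{1/2}$ and
$$\Lambda=\frac{2kb^2}{2k+1}\Big\{\frac{(k+1)\Psi_0}{kb}\Big\}^{(2k+1)/(k+1)},\qquad s_*=s-\Lambda s^{k/(k+1)},$$
$$\ell=s^{(k-1)/(k+1)}+s^{1/(k+1)}(\log s)^{1/2}.$$
Note that $\ell=o(s^{k/(k+1)})$ as $s\to\infty$.

**Theorem 3.2.** *Assume* (3.1) *and* (3.2). *There are constants $C$ and $s_0$, depending only on $G$ and $\Psi$, such that the following hold whenever $s\ge s_0$ and $0\le z_\alpha\le s$.*

(a) *The test of Section 2 satisfies*
$$\liminf_{n\to\infty}P_{F_n}(T\ge1/\alpha)\ge\Phi(s_*-z_\alpha-C\ell).$$

(b) *Every sequence of tests $\phi_n$ with $\limsup_n\sup_{F\in H_0}E_F\phi_n\le\alpha$ satisfies*
$$\limsup_{n\to\infty}E_{F_n}\phi_n\le\Phi(s_*-z_\alpha+C\ell).$$

The tests in (b) may depend on $G$, $\Psi$ and $s$. For fixed $\alpha\le\frac12$, the limiting type II error of our test is $\exp[-\{\frac12+o(1)\}s^2]$, as it is for the likelihood-ratio test. For fixed power, the ratio of the amplitudes needed by these two tests tends to 1 as $\alpha\to0$. On the other hand, (b) shows that no valid test has power $\Phi\{s-z_\alpha-O(1)\}$. We do not claim that the remainder $\ell$ is the smallest possible.

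### 3.4. Sharp detection over an arbitrary baseline

Call a sequence of distributions *regular* if their hazard rates exist on $\mathcal I$ and are uniformly bounded away from 0 and $\infty$ there, and $\bar F(1)$ is bounded away from 0. The *profile* of $F$ on $J=(x,y]\subset\mathcal I$ is
$$\theta_{F,J}(u)=\{n\bar F(J^+)H_F(J)\}^{1/2}\Big\{\frac{|J|\,\lambda_F(x+|J|u)}{H_F(J)}-1\Big\},\qquad0<u\le1.\tag{3.3}$$
It has integral zero. Under $H_0$ it belongs to the cone $\mathcal M$ of nondecreasing functions in $L^2[0,1]$.

Fix a bounded function $\psi$ on $[0,1]$ with
$$\int\psi=0,\qquad\|\psi\|=1,\qquad d=\operatorname{dist}(\psi,\mathcal M)>0,$$
where norm and distance are those of $L^2$. Let $s=s_n$ and $\delta=\delta_n\le1$ satisfy
$$s\to\infty,\qquad(s^2+\log n)/(n\delta)\to0.\tag{3.4}$$
Say that $F_n$ *has a bump* $s\psi$ *on* $J_n$ if $s^{-1}\theta_{F_n,J_n}$ is uniformly bounded and converges to $\psi$ in $L^2$.

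Let $G=G_n$ be a regular sequence satisfying $H_0$. No smoothness is assumed. For $0\le\tau<1$, let $\mathcal J_n(\tau)$ be the class of subintervals of $\mathcal I$ with length in $[(1-\tau)\delta,\delta]$. For $J$ in this class and large $n$, there is a unique distribution function $G_J$ that agrees with $G$ outside $J$ and has profile $s\psi$ on $J$. Put
$$D(J)=\tfrac12\|s\psi-\theta_{G,J}\|^2,$$
$$\rho_n(\tau)=\inf\Big\{\rho>0:\ \sum_ie^{-\rho D(J_i)}\le1\text{ for every disjoint family }\{J_i\}\subset\mathcal J_n(\tau)\Big\}.$$

**Theorem 3.3.** *Let $G=G_n$ be regular and satisfy $H_0$, assume* (3.4), *and let $0\le\tau<1$.*

(a) *Suppose $\limsup\rho_n(\tau')<1$ for some $\tau'\in(\tau,1)$. If $F_n$ agrees with $G$ outside an interval $J_n\in\mathcal J_n(\tau)$ and has a bump $s\psi$ on $J_n$, then $P_{F_n}(T\ge1/\alpha)\to1$ for every $\alpha$. In particular,*
$$\inf_{J\in\mathcal J_n(\tau)}P_{G_J}(T\ge1/\alpha)\to1.$$

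(b) *Suppose $\liminf\rho_n(\tau)>1$. Then every sequence of tests $\phi_n$ satisfies*
$$\inf_{J\in\mathcal J_n(\tau)}E_{G_J}\phi_n\le E_G\phi_n+o(1).$$

When the distributions are held fixed, $D(J)$ is proportional to $n$. Thus $n\rho_n$ is the critical sample size. With slightly more observations our test succeeds. With slightly fewer, even a test that knows $G$, $\delta$, $s$ and $\psi$, and controls its level only at $G$, does no better than guessing.

The distinction between $\tau$ and $\tau'$ matters for at most one value of $\tau$. Indeed, $\limsup\rho_n(\tau)$ is nondecreasing in $\tau$. So the condition in (a) is equivalent to $\limsup\rho_n(\tau)<1$, except possibly at the right endpoint of the interval where that inequality holds.

The requirement $s\to\infty$ is necessary for power tending to 1. Replacing $\lambda_G$ by its average on $J$ gives a null distribution whose chi-squared divergence from $G_J$ is $O(s^2/n)$.

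### 3.5. Explicit boundaries

If $\lambda_G$ is constant, then $D(J)=s^2/2$ and $\rho_n=2s^{-2}\{\log(1/\delta)+O(1)\}$. The boundary is then $s=\{2\log(1/\delta)\}^{1/2}$ for every nonmonotone shape $\psi$, however small $d$ may be. At a shoulder, $1/\delta$ is replaced by
$$N_n=\min\{\delta^{-1},(\varepsilon/\delta)^{(2k+1)/(2k-2)}\},\qquad\varepsilon=n^{-1/(2k+1)}.$$

**Theorem 3.4.** *Assume* (3.1) *and* (3.4), *and suppose $\int_0^u\psi\ge0$ for all $u$, as is true when $\psi$ is nonincreasing. The conclusion of Theorem* 3.3(a) *holds if $\limsup2s^{-2}\log N_n<1$. That of Theorem* 3.3(b) *holds if $\liminf2s^{-2}\log N_n>1$.*

In particular, every $s\to\infty$ suffices when $\delta$ is at least of order $\varepsilon$. The cost of the search grows as the bump narrows, and reaches its worst-case value at $\delta=n^{-1/3}$.

### 3.6. Arbitrary surroundings and fixed alternatives

**Theorem 3.5.** *Assume* (3.4). *Let $F_n$ be regular and have a bump $s\psi$ on an interval of length $\delta$. If $\limsup2(ds)^{-2}\log(1/\delta)<1$, then $P_{F_n}(T\ge1/\alpha)\to1$ for every $\alpha$.*

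For a linear decrease, $\psi(u)=12^{1/2}(\frac12-u)$ and $d=1$. The threshold then corresponds to the constant $24^{1/2}$ in Theorem 4.1 of [5].

The theorem also gives consistency against any fixed $F$ with $F(1)<1$ whose hazard rate is positive and continuously differentiable on $\mathcal I$ and violates $H_0$. Take an interval of length $n^{-1/4}$ about an interior point where $\lambda_F'<0$. The bump there is linear, with $s$ of order $n^{1/8}$.

## 4. Technical arguments

Below, $c$ and $C$ denote positive constants that may change from line to line.

### 4.1. Proof of Theorem 3.1

Consider a random sample from $F$, with number at risk $R$ and estimator $\widehat H$ defined as in Section 2.1. Its counting process has compensator $\int R\,dH$. If $H(J^+)<\infty$ and $\xi\ge-1$ is bounded and predictable, then
$$E\Big[\prod_{X_i\in J}\{1+\xi(X_i)\}\exp\Big(-\int_J\xi R\,dH\Big)\Big]\le1.\tag{4.1}$$
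This is because the expression in brackets is the terminal value of a stochastic exponential, which is a nonnegative local martingale starting from 1; see Chapter II of [1].

Condition on the split and on the observations in $A$. This fixes $\pi$ and $\hat\omega$, and leaves $B$ a random sample from $F$. Fix $W$ and $q$. If $H(W^+)=\infty$, then $V(W,q)=0$ almost surely. Otherwise $H(I_l)$ is nondecreasing in $l$ under $H_0$, so $\int_W\kappa\,dH\le0$ by (2.1).

Apply (4.1) with $\xi=1\{R_B>\|\kappa\|_\infty\}\kappa/R_B$. On the event $R_B(W^+)>\|\kappa\|_\infty$, the exponential factor equals $\exp(-\int_W\kappa\,dH)\ge1$. Hence $V(W,q)$ has conditional mean at most 1. Since $V(W)\le\sum_qw(q)V(W,q)$, so has $V(W)$. Summing with the weights $\pi(W)$ and $p_\gamma$ gives $E(T)\le1$, and Markov's inequality completes the proof. $\square$

### 4.2. Auxiliary results

Identify $y\in\mathbb R^m$ isometrically with the step function equal to $m^{1/2}y_l$ on $((l-1)/m,l/m]$. Let $P_m$ be the orthogonal projection of $L^2[0,1]$ onto these functions. It maps $\mathcal M$ onto $\mathcal M_m$.

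For the sampled distribution $F$, let $\Delta(W)$ have components $H(I_l)-H(W)/m$, and put
$$\omega(W)^2=\frac{mn\bar F(W^+)}{H(W)},\qquad\sigma(W)^2=\frac{m\max_lH(I_l)}{H(W)},\qquad Z_A=\omega(\Delta_A-\Delta).$$
Define $Z_B$ likewise. By (3.3), $\omega(W)\Delta(W)=P_m\theta_{F,W}$. For regular sequences, $1\le\sigma(W)\le C$ and $\omega(W)\asymp(n/h)^{1/2}$, where $h$ is the cell length. These bounds do not depend on $m$.

**Lemma 4.1.** *Let $F=F_n$ be regular, let $\gamma$ and $m$ be fixed, and let $j=j_n$ satisfy $2^j(\log n)/n\to0$. There are events $\Omega_n$, with $P(\Omega_n)\to1$, on which*
$$\frac{R_A(x)}{\gamma n\bar F(x)}=1+o(1),\qquad\frac{\widehat H_A(I)}{H(I)}=1+o(1),$$
*uniformly over $x\in\mathcal I$ and cells $I$ of depth at most $j$. For each $\eta\in(0,1)$, all large $n$, all $t\ge0$ and all $m$-cell windows $W$ of depth at most $j$,*
$$P\{\Omega_n,\ \|Z_A(W)\|\ge t\}\le C_\eta^m\exp\Big\{-\frac{(1-\eta)\gamma t^2}{2\sigma(W)^2}\Big\}+n^{-2},\tag{4.2}$$
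*where $C_\eta$ depends only on $\eta$. The same statements hold for $B$, with $1-\gamma$ in place of $\gamma$.*

In particular, $\hat\omega/\omega=1+o(1)$ uniformly on $\Omega_n$. There are at most $2n$ windows with $m$ cells, so the terms $n^{-2}$ in (4.2) have negligible sum.

*Proof.* Let $\kappa$ be any bounded deterministic function and let $r_0>0$. Condition on the split, and apply (4.1) with $\xi=1\{R_A\ge r_0\}(e^{\kappa/R_A}-1)$. Since $e^y-1\le y+\frac12y^2e^{|y|}$, we obtain
$$E\Big[1\{R_A(J^+)\ge r_0\}\exp\int_J\kappa\,d(\widehat H_A-H)\Big]\le\exp\Big\{\frac{e^{\|\kappa\|_\infty/r_0}}{2r_0}\int_J\kappa^2dH\Big\}.\tag{4.3}$$

Choose $\zeta_n\to0$ with $\zeta_n^2n2^{-j}/\log n\to\infty$. Let $\Omega_n$ be the event that all the ratios in the lemma, for $A$ and for $B$, are within $\zeta_n$ of 1. The ratios involving $R_A$ are uniformly $1+O_p(n^{-1/2})$. For a cell $I$, use (4.3) with $r_0=\frac12\gamma n\bar F(1)$ and $\kappa=\pm\frac12\zeta_nr_0$. This gives
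$$P\{R_A(1)\ge r_0,\ |\widehat H_A(I)-H(I)|>\zeta_nH(I)\}\le2\exp\{-\zeta_n^2r_0H(I)/4\}.$$
A union bound, and the same argument for $B$, give $P(\Omega_n)\to1$.

Next let $e$ be a unit vector whose components sum to zero. Use (4.3) with $r_0=(1-\zeta_n)\gamma n\bar F(W^+)$ and with $\kappa=\gamma t\sigma^{-2}\omega e_l$ on $I_l$. For any fixed $C_0$, we have $\|\kappa\|_\infty/r_0\to0$ uniformly in $t\le C_0(\log n)^{1/2}$. Hence, in that range,
$$P\{\Omega_n,\ \langle e,Z_A(W)\rangle\ge t\}\le\exp[-\{1-o(1)\}\gamma t^2/(2\sigma^2)].$$
There is a set of at most $C_\eta^m$ such vectors $e$ for which $\max_e\langle e,z\rangle\ge(1-\eta/3)\|z\|$ whenever $\sum z_l=0$. This proves (4.2) in the stated range. For large $C_0$ the bound at the end of the range is below $n^{-2}$, which covers all larger $t$. $\square$

**Lemma 4.2.** *In the setting of Lemma* 4.1, *let $W_n$ be $m$-cell windows of depth $j$ with $\sigma(W_n)\to1$, and write $Y_B=Y_B(W_n)$. Uniformly on $\Omega_n$,*
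$$\log V(W_n)\ge\tfrac12(1-\gamma)\{\operatorname{dist}(Y_B,\mathcal M_m)-2m^{1/2}\}_+^2-6m\log(2+\|Y_B\|)-o(1+\|Y_B\|^2).$$

*Proof.* Since $\sigma(W_n)\to1$, each $H(I_l)$ is asymptotic to $H(W_n)/m$. On $\Omega_n$, therefore, $\hat\omega^2\|\Delta_B\|=o(n)$. Also $\hat\omega=o(n)$ and $\|r\|\le\|Y_B\|+m^{1/2}$. Thus $\|\kappa\|_\infty=o(n)$, and the indicator in $V(W_n,q)$ equals 1 for large $n$. Summing over $i\in B$ with $X_i\in W_n$,
$$\sum\frac{\kappa(X_i)}{R_B(X_i)}=(1-\gamma)\langle r,Y_B\rangle,\qquad\sum\frac{\kappa(X_i)^2}{R_B(X_i)^2}\le\{1+o(1)\}(1-\gamma)\|r\|^2.$$
By (2.1), $\langle r,Y_B\rangle\ge\|r\|^2-m^{1/2}\|r\|$. Expanding the logarithm gives
$$\log V(W_n,q)\ge\tfrac12(1-\gamma)\{(\|r\|-m^{1/2})^2-m\}-o(\|r\|^2).$$
Finally, $\|r\|\ge\operatorname{dist}(Y_B,\mathcal M_m)-m^{1/2}$ and $\frac12m-\log w(q)\le6m\log(2+\|Y_B\|)$. $\square$

**Lemma 4.3.** *If $P(p_\gamma V_\gamma\ge x)\ge p$, then $P(T\ge xp/2)\ge p/(2-p)$.*

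*Proof.* Put $\Xi=P(p_\gamma V_\gamma\ge x\mid\mathcal X)$. Then $T\ge x\Xi$, and $p\le E\Xi\le\frac12p+(1-\frac12p)P(\Xi\ge\frac12p)$. $\square$

### 4.3. Proof of Theorem 3.2

Here $s$ is large and fixed while $n\to\infty$, and constants do not depend on $s$ or $\alpha$. By (3.1) and (3.2), uniformly for $u$ in compact sets,
$$\{n\varepsilon\bar G(x_0)/\lambda_G(x_0)\}^{1/2}\{\lambda_{F_n}(x_0+\varepsilon u)-\lambda_G(x_0)\}\to\theta(u)=\mu(u)+s\Psi'(u),\tag{4.4}$$
where $\mu(u)=b\operatorname{sgn}(u)|u|^k$. Define $L$ by
$$kbL^{k+1}=(k+1)\Psi_0s.$$
Then $s\asymp L^{k+1}$, $L^{2k}/s\le C\ell$ and
$$s^2-\frac{4k}{2k+1}b^2L^{2k+1}=s_*^2+O(L^{2k}).\tag{4.5}$$

*Proof of* (b). Choose $u_0\in(-1,1)$ with $\Psi(u_0)=-\Psi_0$. Alter the hazard rate of $G$ so that it equals $\lambda_G(x_0-L\varepsilon)$ on $(x_0-L\varepsilon,x_0+u_0\varepsilon]$ and $\lambda_G(x_0+L\varepsilon)$ on $(x_0+u_0\varepsilon,x_0+L\varepsilon]$. The resulting distribution $\widetilde G_n$ satisfies $H_0$. Its limit in the sense of (4.4) is the function $\nu$ equal to $bL^k\operatorname{sgn}(u-u_0)$ on $[-L,L]$ and to $\mu$ elsewhere. Direct integration gives
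$$\int\Psi'(\nu-\mu)=2\Psi_0bL^k+O(1),\qquad\int(\nu-\mu)^2=\frac{4k^2b^2L^{2k+1}}{(k+1)(2k+1)}+O(L^{2k}).$$
By (4.5), $S_0^2=\int(\theta-\nu)^2=s_*^2+O(L^{2k})$. Hence $S_0\le s_*+C\ell$.

Write $dF_n/d\widetilde G_n=1+\xi_n$. The two cumulative hazard rates differ by $O(\varepsilon^{k+1})$ as $n\to\infty$, and $n\varepsilon^{2k+2}\to0$. It follows that $\sup|\xi_n|\to0$ and $n\int\xi_n^2\,d\widetilde G_n\to S_0^2$. By Lindeberg's theorem, the log-likelihood ratio is asymptotically $N(-\frac12S_0^2,S_0^2)$ under $\widetilde G_n$ and $N(\frac12S_0^2,S_0^2)$ under $F_n$. The Neyman–Pearson lemma bounds the limiting power by $\Phi(S_0-z_\alpha)$.

*Proof of* (a). *Step 1: the window.* Choose $j$ with $\varepsilon/(2L)<2^{-j}\le\varepsilon/L$, and $\gamma\in\Gamma$ with $1/s\le\gamma<2/s$. Let $W_n$ be the smallest window of depth $j$ containing $[x_0-(L+1)\varepsilon,x_0+(L+1)\varepsilon]$. It has $m\le CL^2\le s$ cells.

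By passing to subsequences, we may assume that $m$ is constant and that the cells converge on the scale $u=(x-x_0)/\varepsilon$. Let $P$ denote averaging over the limiting cells, and take integrals over their union. By (4.4), $\sigma(W_n)\to1$ and $\omega(W_n)\Delta(W_n)$ converges to a vector $\vartheta$ with $\|\vartheta\|\le Cs$. Moreover, $S=\operatorname{dist}(\vartheta,\mathcal M_m)$ is the $L^2$ distance from $P\theta$ to the nondecreasing step functions on these cells.

To bound $S$ below, put
$$\chi(u)=-b\operatorname{sgn}(u)\{L^k-(|u|-1)^k\}1\{1<|u|<L+1\},\qquad\xi=s\Psi'+\chi.$$
The definition of $L$ gives $\int_{-\infty}^{-1}\chi=s\Psi_0$. The indefinite integral of $\xi$ is therefore nonnegative and compactly supported. So $\int\xi\varphi\le0$ for every nondecreasing $\varphi$, and hence
$$\int(\theta-\varphi)^2\ge2\int\theta\xi-\int\xi^2=s^2-2b^2\int_0^L(L^{2k}-u^{2k})\,du+O(L^{2k})=s_*^2+O(L^{2k}).$$
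If $\varphi$ is a step function, replacing $\theta$ by $P\theta$ reduces the left side by
$$\int(\theta-P\theta)^2\le L^{-2}\int(\theta')^2=O(L^{2k}).$$
Thus $(1-\gamma)^{1/2}S\ge s_*-C\ell$.

Put $e=(\vartheta-\Pi\vartheta)/S$ and $U_n=(1-\gamma)^{1/2}\langle e,Y_B(W_n)\rangle$. The unit vector $e$ has nonpositive inner product with $\mathcal M_m$, so
$$(1-\gamma)^{1/2}\operatorname{dist}\{Y_B(W_n),\mathcal M_m\}\ge U_n.$$
With probability tending to 1, $\langle e,Z_B(W_n)\rangle$ is the integral of $\omega e_l/R_B$ against the compensated counting process. The integrand tends uniformly to 0 and the predictable variation tends to $(1-\gamma)^{-1}$, both in probability. The martingale central limit theorem ([1], Theorem II.5.1) therefore gives
$$U_n\to N\{(1-\gamma)^{1/2}S,\,1\}\quad\text{in distribution}.\tag{4.6}$$

*Step 2: its weight.* Let $W$ be an $m$-cell window of depth $j-i$, where $i\ge0$, with cell length $h$. Put
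$$a=\lfloor\operatorname{dist}(x_0,I_1)/h\rfloor,\qquad\beta(W)=2^i(1+a)^{k-1}.$$
Each pair $(i,a)$ arises from at most four windows. So at most $Cy^{1/(k-1)}$ windows have $\beta(W)\le y$.

By (3.1), $\lambda_G'(x)\ge c|x-x_0|^{k-1}$ on $\mathcal I$, whence $H_G(I_2)-H_G(I_1)\ge ch^{k+1}(1+a)^{k-1}$. On any cell, $H_{F_n}(I)$ and $H_G(I)$ differ by at most $Cs\varepsilon^k\min(h,\varepsilon)\le Cs(h/n)^{1/2}$. Therefore
$$\|\omega(W)\Delta(W)\|\ge c(h/\varepsilon)^{k+1/2}(1+a)^{k-1}-Cs\ge c\beta(W)/s-Cs.$$

By (4.2), $\|Y_A(W_n)\|$ and $\|Y_B(W_n)\|$ are at most $s^2$, except with probability at most $C^se^{-cs^3}+o(1)$. Suppose these bounds and $\Omega_n$ hold. A window $W$ of the same type as $W_n$ then has $\|\omega\Delta_A(W)\|\le2s^2$. If also $\beta(W)>s^4$, then $\|Z_A(W)\|\ge c\beta(W)/s$. By (4.2), this has probability at most
$$C^s\exp\{-c\beta(W)^2/s^3\}+n^{-2}\le C^s\exp\{-cs\beta(W)\}+n^{-2}.$$

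Sum over these windows. We obtain an event $\mathcal E_n\subset\Omega_n$, with $\limsup P(\mathcal E_n^c)\le e^{-s^2}$, on which both norms are at most $s^2$ and $M(W_n),K(W_n)\le s^C$. Since $m\log s\le C\ell^2$ and $2m^{1/2}\le\ell$, (2.2) and Lemma 4.2 give
$$\log(p_\gamma V_\gamma)\ge\tfrac12(U_n-\ell)_+^2-C\ell^2\quad\text{on }\mathcal E_n.\tag{4.7}$$

*Step 3: the power.* Let $C_1>1$ be a constant to be chosen. By (4.6) there is a constant $C_2$, depending on $C_1$, such that
$$\liminf P(U_n\ge z_\alpha+C_1\ell)\ge\Phi(y+2),\qquad y=s_*-z_\alpha-C_2\ell.$$
For large $s$ we have $|y|\le s$, and so $\Phi(y+2)-e^{-s^2}>\Phi(y+1)$. Put $p=\Phi(y+1)$. For large $n$, (4.7) shows that with probability at least $p$,
$$\log(p_\gamma V_\gamma)\ge\tfrac12\{z_\alpha+(C_1-1)\ell\}^2-C\ell^2.\tag{4.8}$$

We use the bound $-\log\Phi(-z)\le\frac12(z+2)^2$ for $z\ge0$. If $y\ge0$, then $p\ge\frac12$. If $y<0$ and $s$ is large, then $z_\alpha\ge s/2$ and $|y|\le2\Lambda s^{k/(k+1)}$, so that $(|y|+2)^2\le Cz_\alpha\ell$. In both cases
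$$\log\{2/(\alpha p)\}\le\tfrac12z_\alpha^2+C(z_\alpha\ell+1).$$
The constants $C$ here and in (4.8) do not depend on $C_1$. Choose $C_1$, and then $s_0$, so large that the right side of (4.8) exceeds $\log\{2/(\alpha p)\}$. Lemma 4.3 gives $P(T\ge1/\alpha)\ge p/(2-p)$.

The odds of $p/(2-p)$ are half those of $p$. The derivative of $\log\{\Phi/(1-\Phi)\}$ is everywhere at least $2\Phi'(0)>\log2$. Hence $p/(2-p)\ge\Phi(y)$, which proves (a). $\square$

### 4.4. Proof of Theorem 3.3

We first record how profiles change under restriction. Suppose $J'\subset J$ occupies the relative position $(u_1,u_2]\subset(0,1]$. Let $\mathcal R\theta$ be the function $\theta\{u_1+(u_2-u_1)u\}$ minus its mean. By (3.3), for regular sequences,
$$\theta_{F,J'}=\beta\,\mathcal R\theta_{F,J},\qquad\beta=\frac{|J'|}{|J|}\Big\{\frac{\bar F(J'^+)H(J)}{\bar F(J^+)H(J')}\Big\}^{1/2}=1+O(1-|J'|/|J|).\tag{4.9}$$
Also $\|\mathcal R\theta\|\le(u_2-u_1)^{-1/2}\|\theta1_{(u_1,u_2]}\|$, and $\mathcal R\psi\to\psi$ in $L^2$ as $(u_1,u_2)\to(0,1)$.

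For an $m$-cell window put $t(W)=\|s\psi-P_m\theta_{G,W}\|$. Since $P_m\theta_{G,W}\in\mathcal M$, we have $t(W)\ge ds$. The next lemma is what allows the baseline to be rough.

**Lemma 4.4.** *For each $\eta\in(0,1)$ there is $m_1$, not depending on $n$, such that every window $W$ with $m\ge m_1$ cells contains an interval $J$ with $|J|\ge(1-\eta)|W|$ and $D(J)\le\frac12(1+\eta)^2t(W)^2$.*

*Proof.* Write $\mu=\theta_{G,W}$ and $t=t(W)$. Then $s\le t/d$ and $\|P_m\mu\|\le2t/d$. Let $0<a<\eta/4$ and $m\ge2/a$. Each of $[0,a]$ and $[1-a,1]$ contains whole cells of total length at least $a/2$. Since $\mu$ is monotone,
$$|\mu|\le(2/a)^{1/2}\|P_m\mu\|\quad\text{on }[a,1-a].$$
The oscillations of $\mu$ over the cells meeting $[2a,1-2a]$ sum to at most twice this bound. Hence
$$\int_{2a}^{1-2a}(\mu-P_m\mu)^2\le8\|P_m\mu\|^2/(am).$$
Let $J$ have relative position $(2a,1-2a]$ in $W$. By (4.9),
$$\|s\psi-\theta_{G,J}\|\le\frac td\|\psi-\beta\mathcal R\psi\|+\frac{\beta t}{(1-4a)^{1/2}}\Big\{1+\frac2d\Big(\frac8{am}\Big)^{1/2}\Big\}.$$
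Choose $a$ small and then $m_1$ large. $\square$

*Proof of* (a). The sequence $F_n$ is regular, since on $J_n$
$$\lambda_{F_n}=H_G(J_n)/|J_n|+O\{s(n\delta)^{-1/2}\}.\tag{4.10}$$
Fix $\rho$ and $\gamma\in\Gamma$ with $\limsup\rho_n(\tau')<\rho<\gamma$. Choose $\eta\in(0,d/4)$ so small that
$$\rho(1+\eta)^3\le\gamma(1-\eta)(1-3\eta/d)^2,\qquad(1-\eta)^2(1-\tau)\ge1-\tau'.\tag{4.11}$$

*Step 1: the window.* Take a large fixed integer $m_0\ge\max(5,m_1,2/\eta)$. Choose $j$ with $m_0+2\le2^j|J_n|<2m_0+4$, and let $W_n$ consist of all cells of depth $j$ inside $J_n$. It has $m$ cells, where $m_0\le m\le2m_0+4$, and $|W_n|\ge(1-2/m_0)|J_n|$. By passing to subsequences we may take $m$ constant. Constants may now depend on $m$.

By (4.9), if $m_0$ is large enough then $\|P_m\theta_{F_n,W_n}-s\psi\|\le\eta s$ for large $n$. Also $\sigma(W_n)\to1$, by (3.4). By Lemma 4.1, with probability tending to 1,
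$$\Omega_n\text{ holds},\qquad\|Y_A(W_n)-s\psi\|\le2\eta s,\qquad\|Y_B(W_n)-s\psi\|\le2\eta s.\tag{4.12}$$
On this event the type $v$ of $W_n$ has $-\log w(v)=O(\log s)$. Lemma 4.2 then gives, for large $n$,
$$\log V_\gamma\ge\tfrac12(1-\gamma)(d-3\eta)^2s^2-\log M(W_n)-2\log K(W_n).\tag{4.13}$$
On the same event, every window $W$ of depth at most $j$ and type $v$ satisfies
$$\|\omega(W)\Delta_A(W)-s\psi\|\le3\eta s.\tag{4.14}$$

*Step 2: competitors at the same depth.* The $m$-cell windows of depth $j$ can be divided into $m$ families, each consisting of disjoint windows. By (4.11), the subintervals supplied by Lemma 4.4 belong to $\mathcal J_n(\tau')$. The definition of $\rho_n$ therefore gives
$$\sum_W\exp\{-\tfrac12\rho(1+\eta)^2t(W)^2\}\le m,\tag{4.15}$$
where the sum is over all $m$-cell windows of depth $j$.

A bounded number of these windows meet $J_n$. Of the rest, a bounded number have $\sigma(W)^2>1+\eta$, because the bounded monotone function $\lambda_G$ rises by at least $c\eta$ across each such window. For each remaining window, $\omega\Delta=P_m\theta_{G,W}$, and (4.14) implies
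$$\|Z_A(W)\|\ge(1-3\eta/d)t(W).$$
By (4.2), (4.11) and (4.15), the expected number of remaining windows for which this inequality and $\Omega_n$ hold is bounded. Hence $M(W_n)=O_p(1)$.

*Step 3: competitors at smaller depths.* Let $U$ be an $m$-cell window of depth $j-i$, where $i\ge4s^2$. For large $n$ its cell length $h=2^{i-j}$ exceeds $|J_n|$. Let $u(U)$ be $(nh)^{1/2}$ times the oscillation of $\lambda_G$ on its third cell $I_3$.

The cell $I_3$ contains at least $2^{i-1}$ windows $W$ of depth $j$ with $m$ cells. For each of them,
$$t(W)^2\le2s^2+2\|\theta_{G,W}\|^2\le2s^2+C_32^{-i}u(U)^2,$$
with a fixed constant $C_3$. Different windows $U$ of the same depth have different third cells. So (4.15) gives, for large $n$,
$$\sum_{U\text{ of depth }j-i}\exp\{-C_32^{-i}u(U)^2\}\le2m\,e^{2s^2}2^{-i}\le2^{-i/4}.\tag{4.16}$$
In particular, $u(U)^2\ge2^i/C_3$, and so $u(U)/s\to\infty$ uniformly.

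If $J_n$ meets $I_5$, it lies to the right of $I_3$. If it meets $I_1$, it lies to the left of $I_3$. Monotonicity of $\lambda_G$ and (4.10) therefore give, in every case,
$$H_{F_n}(I_5)-H_{F_n}(I_1)\ge(h/n)^{1/2}\{u(U)-Cs\}.$$
Hence $\|\omega(U)\Delta(U)\|\ge cu(U)$. If $U$ satisfies (4.14), it follows that $\|Z_A(U)\|\ge cu(U)$, with a smaller $c$. By (4.2), the probability that this and $\Omega_n$ hold is at most
$$C\exp\{-cu(U)^2\}+n^{-2}\le C\exp\{-C_32^{-i}u(U)^2\}+n^{-2}.$$
By (4.16), the sum of these bounds over $U$ and $i\ge4s^2$ tends to 0. Thus $K(W_n)\le4s^2+1$ with probability tending to 1.

Steps 2 and 3 and (4.13) show that $V_\gamma\to\infty$ in probability. By Lemma 4.3, so does $T$.

*Proof of* (b). Fix $1<\rho'<\rho<\liminf\rho_n(\tau)$. For large $n$ there are disjoint $J_i\in\mathcal J_n(\tau)$ with $\sum_ie^{-\rho D_i}>1$, where $D_i=D(J_i)\ge\frac12d^2s^2$. There are at most $C/\delta$ terms, so $\delta\to0$.

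Discard the intervals on which $\lambda_G$ has oscillation greater than $1/s$. There are at most $Cs$ of them, so the remaining sum exceeds $\frac12$ for large $n$. Let $a_i$ be probabilities proportional to $e^{-\rho D_i}$ on the remaining intervals. Then $a_i\le2e^{-\rho D_i}$.

Write $G_i=G_{J_i}$, $\lambda_{G_i}/\lambda_G=1+\varphi_i$ and $dG_i/dG=1+\xi_i$. Both $\varphi_i$ and $\xi_i$ vanish outside $J_i$, and $\sup_i\|\varphi_i\|_\infty\to0$. On $J_i$ we have $\xi_i=\varphi_i+O(\int_{J_i}|\varphi_i|)$. Since $\delta\to0$, it follows that, uniformly in $i$,
$$\|\xi_i\|_\infty\to0,\qquad n\int\xi_i^2\,dG\sim n\int\varphi_i^2\,dG\sim2D_i.$$

Let $Q_i=\prod_{l\le n}\{1+\xi_i(X_l)\}$. Under $G_i$, $\log Q_i$ has mean $\{1+o(1)\}D_i$ and variance $O(D_i)$. Put
$$Q=\sum_ia_iQ_i,\qquad\widetilde Q=\sum_ia_iQ_i1\{\log Q_i\le\rho'D_i\}.$$
Chebyshev's inequality gives $E_G\widetilde Q=\sum_ia_iP_{G_i}(\log Q_i\le\rho'D_i)\to1$. The functions $\xi_i$ have disjoint supports and mean zero under $G$, so $E_G(Q_iQ_{i'})=1$ for $i\ne i'$. Therefore
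$$E_G\widetilde Q^2\le1+\sum_ia_i^2e^{\rho'D_i}\le1+2\exp\{-\tfrac12(\rho-\rho')d^2s^2\}\to1.$$
Thus $\widetilde Q\to1$ in mean square. Since $Q\ge\widetilde Q$ and $E_GQ=1$, we have $E_G|Q-1|\to0$. For any test,
$$\min_iE_{G_i}\phi_n\le E_G(Q\phi_n)\le E_G\phi_n+o(1).\qquad\square$$

### 4.5. Proof of Theorem 3.4

The assumption on $\psi$ gives $\langle\psi,\mu\rangle\le0$ for $\mu\in\mathcal M$. Hence
$$s^2+\|\theta_{G,J}\|^2\le2D(J)\le(s+\|\theta_{G,J}\|)^2.$$
Fix $\tau<1$ and put $N'=(\varepsilon/\delta)^{(2k+1)/(2k-2)}$. For $J\in\mathcal J_n(\tau)$, let $a=\lfloor\operatorname{dist}(x_0,J)/\delta\rfloor$. By (3.1), the increases of $\lambda_G$ over $J$ and over the middle third of $J$ are both of exact order $\delta^k(1+a)^{k-1}$. So
$$\|\theta_{G,J}\|\asymp(n\delta)^{1/2}\delta^k(1+a)^{k-1}=\{(1+a)/N'\}^{k-1}.$$

In a disjoint family each value of $a$ occurs a bounded number of times, and $a\le1/\delta$. For fixed $\rho>0$, therefore,
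$$\sum_ie^{-\rho D(J_i)}\le C(1+N_n)e^{-\rho s^2/2}.$$
If $\limsup2s^{-2}\log N_n<1$, the right side tends to 0 for some $\rho<1$. This holds for every $\tau$, so Theorem 3.3(a) applies.

If $\liminf2s^{-2}\log N_n>1$, then $N_n\to\infty$. There are then at least $cN_n$ disjoint intervals of length $\delta$ with $\|\theta_{G,J}\|\le C$. Their sum is at least $cN_n\exp\{-\rho(s+C)^2/2\}$, which diverges for some $\rho>1$. Theorem 3.3(b) applies. $\square$

### 4.6. Proof of Theorem 3.5

The derivation of (4.13) used only regularity, (3.4) and the presence of the bump. It is valid for any fixed $\gamma\in\Gamma$ and $\eta\in(0,d/4)$, provided $m_0$ is large. We always have $M(W_n)\le2^j\le C/\delta$ and $K(W_n)\le j$. The hypothesis of the theorem implies $j=O(s^2)$. Hence, with probability tending to 1,
$$\log V_\gamma\ge\tfrac12(1-\gamma)(d-3\eta)^2s^2-\log(1/\delta)-O(\log s).$$
For sufficiently small $\gamma$ and $\eta$, the right side tends to infinity. Lemma 4.3 completes the proof. $\square$
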